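\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\H{\mathbb{H}} \def\O{\mathbb{O}}
\def\D{\mathcal{D}} \def\V{\mathcal{V}} \def\N{\mathcal{N}} \def\m{\mathfrak{m}}
\def\bi{\mathbf{i}} \def\bj{\mathbf{j}} \def\bk{\mathbf{k}}
\def\e{\varepsilon} \def\inv{^{-1}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\rt}{R}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

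\title{Third-power associativity in real division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the finite-dimensional real division algebras that satisfy
$x^2x=xx^2$, the weakest of the classical substitutes for associativity. Every element of such
an algebra lies in a commutative subalgebra of dimension at most two. The algebra is either a
planar isotope of a quadratic algebra, or it belongs to one of three explicit families in
dimension eight. One family contains Okubo's pseudo-octonions, the second comes from
indefinite Hermitian forms, and the third from a Jordan algebra with non-zero radical.
In each family, the division property is decided by one quadratic and one cubic form.

It follows that a unital real division algebra is quadratic as soon as its left and right
inverses agree, and that a real division algebra satisfying the hexagonal closure condition
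is isotopic to an alternative one.
\end{abstract}

\maketitle

\section{Introduction}
\emph{Throughout, algebras have finite dimension, and are real unless otherwise stated.}

\medskip

A non-zero algebra $A$, associative or not, is a \emph{division algebra} if the
multiplication operators $\lt_a$ and $\rt_a$ are invertible for every $a\ne0$. Its non-zero
elements then form a quasigroup, and its dimension is $1$, $2$, $4$ or $8$
\cite{BM,Ke}. The \emph{isotope} $A_{\alpha,\beta}$ of $A$, for
$\alpha,\beta\in\mathrm{GL}(A)$, has the product $\alpha(x)\beta(y)$, and is again a division
algebra.

Since Frobenius, the classification of division algebras has advanced by replacing
associativity with weaker and weaker identities. An algebra is \emph{flexible} if
$(xy)x=x(yx)$. It is \emph{power-associative}, respectively \emph{power-commutative}, if each
element generates an associative, respectively commutative, subalgebra. It is
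\emph{third-power associative} if
\begin{equation}\label{tpa}
  x^2x=xx^2 .
\end{equation}
Alternative algebras are flexible and power-associative. Either of these properties implies
power-commutativity, which in turn implies \eqref{tpa}.

The alternative division algebras are $\R$, $\C$, $\H$ and $\O$ \cite{Zo}. The flexible ones
were described by Benkart, Britten and Osborn \cite{BBO}, and their classification was
completed in \cite{CDKR,Da1,Da2}. The power-associative ones are the \emph{quadratic} division
algebras, that is, the unital ones in which $1,x,x^2$ are always linearly dependent. These
are classified in dimension four \cite{Os,Di}. A \emph{planar isotope} of a quadratic division
algebra $Q$ is an isotope $Q_{P,P}$ with $P(1)=1$ and $P(x)\in\spann\{1,x\}$ for all $x$.
Darp\"o and Rochdi \cite{DR} showed that every power-commutative division algebra of
dimension four is of this form. In dimension eight they treated the algebras in which one
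idempotent lies in all two-dimensional subalgebras.

Less has been known about \eqref{tpa} itself. It is understood for composition algebras and
absolute valued algebras \cite{El,EP,Ra}. Diankha, Rochdi and Traor\'e \cite{DRT} proved
that a unital division algebra satisfying \eqref{tpa} is quadratic if no element generates a
subalgebra of dimension eight, and asked whether such elements can occur. Darp\"o and P\'erez
Izquierdo \cite{DP} handle many quasigroup identities by showing that they produce large
groups of autotopies. That method needs further variables, and so does not reach \eqref{tpa}.

In this paper we solve the problem for \eqref{tpa} with no additional hypothesis.
Theorem~\ref{degree} says that every third-power associative division algebra is
power-commutative. Theorem~\ref{main} says that, apart from the planar isotopes, there are
exactly three families of such algebras, all of dimension eight. Two of them are obtained as
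follows. Let $u$ be a real diagonal $3\times3$ matrix whose diagonal entries have as absolute
values the side lengths of a triangle. Let $E$ consist of the complex matrices $X$ for which
$Xu$ is Hermitian of trace zero. Choose a nine-dimensional real space $\m\ni1$ of matrices with
real trace, in which only the scalars have real characteristic polynomial. Then the matrix
product, projected to $E$ along $\m$, makes $E$ a division algebra satisfying \eqref{tpa}.
The two families correspond to definite and indefinite $u$, and each depends on $64$
parameters. The third family is obtained in the same way from a non-semisimple algebra.

The classification of third-power associative division algebras, and in particular of
power-commutative ones, is thereby reduced to that of quadratic division algebras. In
dimension eight the latter problem is open, and we do not address it.

The three families are constructed in Section~\ref{sec:families}. In
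Section~\ref{sec:tpa} we prove Theorem~\ref{degree}, by combining a computation of mapping
degrees with an argument used by Duflo and Vergne \cite{DV} for Lie algebras, and we state
Theorem~\ref{main}. Section~\ref{sec:appl} contains applications to inversion and to closure
conditions, including a negative answer to the question in \cite{DRT}. The proof of
Theorem~\ref{main} occupies Section~\ref{sec:proof}.

We write $[x,y]=xy-yx$, $\ad_x=[x,\cdot\,]$ and $x\circ y=\frac12(xy+yx)$. An element $x$ is
\emph{central} if $\ad_x=0$. A quadratic form and its bilinear form share a symbol, so that
$\beta(x,x)=\beta(x)$. The standard basis of $\H$ is $1,\bi,\bj,\bk$.

Two theorems of Hopf \cite{Ho} will be used. First, a commutative division algebra has
dimension at most two. Second, if there is a bilinear map $\R^d\times\R^d\to\R^m$ without zero
divisors, then $\binom mk$ is even for $m-d<k<d$. In particular, there is no such map for
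$(d,m)=(3,3)$ or $(5,7)$.

\section{Three families of division algebras} \label{sec:families}

\subsection{Two algebras with involution}
Let $B$ be one of the following associative algebras of dimension $18$, each equipped with an
involution $\dagger$ and a linear form $\iota$.

\smallskip
(a) $B=M_3(\C)$, with $m^\dagger=um^*u\inv$ and $\iota(m)=\Im\tr m$. Here
$u=\diag(u_1,u_2,u_3)$ is real and invertible, and $m^*$ is the conjugate transpose.

\smallskip
(b) $B=\D$, defined as follows. Let $\e^2=0$. The elements of $\D$ are the matrices with
entries $s=s_0+\e s_1\in\R[\e]$, $q=q_0+\e q_1\in\H[\e]$ and $v,w\in\H$, multiplied by
\[
\begin{pmatrix}s&v\\w&q\end{pmatrix}\begin{pmatrix}s'&v'\\w'&q'\end{pmatrix}=
\begin{pmatrix}ss'+\e\Re(vw')&s_0v'+vq_0'\\ws_0'+q_0w'&qq'+\e wv'\end{pmatrix}.
\]
Let $\dagger$ be the involution of $\H$ that fixes $1,\bi,\bj$ and negates $\bk$, and set
\[
\begin{pmatrix}s&v\\w&q\end{pmatrix}^{\!\dagger}=
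\begin{pmatrix}s_0-\e s_1&\bar w\bk\\ \bk\bar v&q_0^\dagger-\e q_1^\dagger\end{pmatrix},
\qquad \iota\begin{pmatrix}s&v\\w&q\end{pmatrix}=s_1+\Re q_1 .
\]

In both cases $\iota(mm')$ is a non-degenerate symmetric bilinear form, and
$\iota(m^\dagger)=-\iota(m)$. Put
\[
J=\{X\in B\mid X^\dagger=X\},\qquad K=\{b\in B\mid b^\dagger=-b,\ \iota(b)=0\}.
\]
Then $J$ is a nine-dimensional Jordan algebra under $X\bullet Y=\frac12(XY+YX)$. Moreover,
$\ker\iota=J\oplus K$, the space $J$ is totally isotropic, and $\iota(Xb)$ is a perfect
pairing between $J/\R1$ and $K$.

In case (b), write $e=\diag(1,0)$, $f=\diag(0,1)$ and $z=\diag(0,\e\bk)$. Identify
$a\in\spann\{\bi,\bj\}$ with $\diag(0,a)$, and $w\in\H$ with the off-diagonal element of $J$
whose lower left entry is $w$. Every $X\in J$ is uniquely of the form
$X=se+tf+a+\tau z+w$, with $s,t,\tau\in\R$. The elements $e,f$ are orthogonal idempotents,
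and the other non-zero products are given by
\begin{equation}\label{table}
\begin{gathered}
e\bullet w=f\bullet w=\tfrac12w,\qquad f\bullet a=a,\qquad f\bullet z=z,\\
a\bullet a=-|a|^2f,\qquad a\bullet w=\tfrac12aw,\qquad w\bullet w=|w|^2z .
\end{gathered}
\end{equation}

\emph{Only the scalars in $J$ commute with all of $J$.} This is clear in case (a). In case
(b), commuting with $e$ forces $w=0$, commuting with $\bi$ and $\bj$ forces $a=0$ and $\tau=0$,
and commuting with an off-diagonal element forces $s=t$. Since
$\iota(Z[X,Y])=\iota([Z,X]Y)$, it follows that \emph{the commutators of elements of $J$
span~$K$.}

There are forms $T,S,N$ on $J$, of degrees $1,2,3$, such that the element
$X^\#=X^2-T(X)X+S(X)1$ satisfies $XX^\#=N(X)1$. In case (a), $X^\#=\adj X$. In case (b),
\eqref{table} gives $T(X)=s+2t$, $N(X)=s(t^2+|a|^2)$ and
\begin{equation}\label{sharp}
X^\#=(t^2+|a|^2)e+stf-sa+(|w|^2-s\tau)z+(a-t)w .
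\end{equation}

\begin{lma}\label{aniso}
Let $\ell(X)=\tr(Xu)$ in case (a), and $\ell(X)=ps+(1-p)t+\kappa\tau$ with $\kappa\ne0$ in
case (b). The quadratic form $\ell(X^\#)$ is anisotropic on $\ker\ell$ if and only if
\begin{enumerate}
\item[(a)] the numbers $|u_1|,|u_2|,|u_3|$ satisfy the strict triangle inequalities,
\item[(b)] $\kappa>0$ and $p>\frac12$,
\end{enumerate}
respectively.
\end{lma}

\begin{proof}
In case (a), $Xu=(x_{ij})$ ranges over the Hermitian matrices of trace zero, and
\[
\det(u)\,\ell(X^\#)=\tr\bigl(u^2\adj(Xu)\bigr)=\sum u_i^2\,(x_{jj}x_{kk}-|x_{jk}|^2),
\]
summed over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. After eliminating $x_{33}$, the
diagonal entries contribute
$-u_2^2x_{11}^2-u_1^2x_{22}^2+(u_3^2-u_1^2-u_2^2)x_{11}x_{22}$. So the form is definite
precisely when $|u_3^2-u_1^2-u_2^2|<2|u_1u_2|$.

In case (b), eliminating $\tau$ from \eqref{sharp} gives
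$\ell(X^\#)=p(s^2+t^2+|a|^2)+2(1-p)st+\kappa|w|^2$.
\end{proof}

We call $(B,E)$ a \emph{standard pair} if $E=\ker\ell\subset J$, where $\ell$ satisfies the
conditions of Lemma~\ref{aniso}, with $\kappa=1$ in case (b). Then $J=\R1\oplus E$, and
\begin{equation}\label{notinE}
X^\#\notin E\quad\text{for all }X\in E\setminus\{0\}.
\end{equation}

\subsection{The division condition}
Fix a standard pair $(B,E)$, and set
\[
\V=\{m\in B\mid \iota(m)=\iota(m^2)=\iota(m^3)=0\}.
\]
This set is stable under conjugation and under addition of real scalars. In case (a), it
consists of the matrices with real characteristic polynomial.

\begin{lma}\label{noscalar}
If $X,Y\in E$ are non-zero, then $XY\notin\R1$.
\end{lma}

\begin{proof}
If $XY=r1$ with $r\ne0$, then $X^\#=N(X)Y/r\in E$, against \eqref{notinE}. So assume $XY=0$,
whence also $YX=0$ and $XX^\#=0$. In case (a), one of $X,Y$ has rank one, and so has adjugate
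zero. This contradicts \eqref{notinE}.

In case (b), mark the coordinates of $Y$ by primes, and let $q_0=t+a$. Suppose $q_0\ne0$. The
equation $XY=0$ gives $q_0'=0$, $w'=-q_0\inv ws'$ and $q_0\tau'=-w\bar w'$. Its solutions
$Y\in J$ therefore form a line, and $X^\#\in\R Y\subset E$, which is impossible. Thus $q_0=0$,
and likewise $q_0'=0$. Now $ss'=0$, and by symmetry we may take $s=0$. As
$X^\#=|w|^2z\ne0$, the equations $ws'=w\bar w'=0$ give $Y\in\R z$. Then $Y^\#=0$, again a
contradiction.
\end{proof}

The next result is modelled on the classical fact that a complex matrix is a product of two
Hermitian matrices precisely when it is similar to a real one (see \cite{RW}).

\begin{prop}\label{products}
$\V=\{XY+t1\mid X,Y\in E,\ t\in\R\}$.
\end{prop}

\begin{proof}
For $X,Y\in J$ we have $\iota((XY)^k)=-\iota((YX)^k)=-\iota((XY)^k)$, so $XY\in\V$. By
Lemma~\ref{noscalar} and compactness, $\|XY\bmod\R1\|\ge\delta\|X\|\|Y\|$ on $E\times E$ for
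some $\delta>0$. Hence the right hand side is closed, and it remains to prove that it is dense
in $\V$.

Call $m_0\in B$ \emph{regular} if it is a real matrix with distinct eigenvalues in case (a),
and if $m_0=\diag(s,q)$ with $s\in\R$ and $q\in\H\setminus\R$ in case (b).

\emph{Step 1: the conjugates of regular elements are dense in $\V$.}
A $3\times3$ matrix with real characteristic polynomial is similar to a real matrix, which
settles case (a). In case (b), let $m\in\V$ have entries $s,v,w,q$.

Suppose $q_0\ne s_0$. Conjugation by $1+y$, with $y$ off-diagonal, adds $[y,\diag(s_0,q_0)]$ to
the off-diagonal part of $m$. Every off-diagonal matrix arises in this way, so we may assume
$v=w=0$. Then $m\in\V$ means that
\[
P(s_0)s_1+\Re(P(q_0)q_1)=0
\]
for all real polynomials $P$ of degree at most two. If $q_0\notin\R$, then $s_1=0$ and $q_1$ is
orthogonal to $\R[q_0]$. So $q_1=[q_0,y]$ for some $y\in\H$, and conjugation by
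$\diag(1,1+\e y)$ makes $m$ regular. If $q_0\in\R$, then $s_1=\Re q_1=0$. Adding to $q_0$ a
small imaginary quaternion orthogonal to $q_1$ keeps $m$ in $\V$, and leads to the previous
situation.

If $q_0=s_0$, we subtract a scalar to make both zero. Then $m\in\V$ means that
$s_1+\Re q_1=\Re(wv)=0$. After a small change we may assume that $wv$ and $\Im q_1$ are
linearly independent. If $q_0=0$ is replaced by an imaginary quaternion $y$, the new element
lies in $\V$ exactly when
\[
\Re(yq_1)=0\quad\text{and}\quad\Re(ywv)=|y|^2\Re q_1 .
\]
These equations define a circle or a line through the origin. So $m$ is a limit of elements of
$\V$ with $q_0\ne s_0$.

\emph{Step 2: if $m_0$ is regular, then $m=cm_0c\inv$ has the form $XY+t1$ for a dense set of
$c\in B^\times$.}
There is an invertible $X_0\in J$ with $m_0X_0=X_0m_0^\dagger$. In case (a), take
$X_0=\sigma u\inv$, where $\sigma$ is real, symmetric and invertible with
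$m_0\sigma=\sigma m_0^*$. In case (b), take $X_0=\diag(1,r)$, where $r\ne0$ and both $r$ and
$qr$ lie in $\spann\{1,\bi,\bj\}$. For every $P\in\R[m_0]$, the element
$X_P=cPX_0c^\dagger$ lies in $J$ and satisfies $mX_P=X_Pm^\dagger$.

The algebra $\R[m_0]$ is isomorphic to $\R^3$ or $\R\times\C$. Each of its ideals of
codimension one contains a $P$ for which the polynomial function $c\mapsto\ell(X_P)$ is
non-zero. Indeed, in case (a), any $P\ne0$ will do, since $c$ can be chosen so that $X_P$ has
rank one. In case (b), take $P=f$ and $c=\diag(1,1+\e y)$; varying $y\in\H$ then changes $X_P$
by arbitrary multiples of $z$.

Hence, for a dense set of $c$, the space $\{P\mid\ell(X_P)=0\}$ lies in no maximal ideal. It
then contains an invertible $P$. The element $X=X_P$ is invertible and lies in $E$. We have
$X\inv m\in J$, and $X\inv\notin E$ by \eqref{notinE}. So $Y=X\inv(m-t1)$ lies in $E$ for a
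suitable $t\in\R$.
\end{proof}

Let $\m$ be a complement of $E$ in $\ker\iota$ that contains $1$. We denote by $A(B,E,\m)$ the
space $E$ with the product
\[
X\cdot Y=\text{the projection of $XY$ to $E$ along $\m$}.
\]
Equivalently, $\m=\R1\oplus\{g(b)+b\mid b\in K\}$ for a linear map $g:K\to E$, and
\begin{equation}\label{gform}
X\cdot Y\equiv X\bullet Y-\tfrac12\,g(XY-YX)\pmod{\R1}.
\end{equation}
We say that $\m$ is \emph{admissible} if $\m\cap\V=\R1$, that is, if the forms $\iota(m^2)$
and $\iota(m^3)$ have no common non-scalar zero on $\m$.

\begin{thm}\label{criterion}
The algebra $A(B,E,\m)$ is third-power associative. It is a division algebra if and only if
$\m$ is admissible. For every standard pair, the admissible $\m$ form a non-empty open set.
\end{thm}

\begin{proof}
The element $X\cdot X$ lies in $X^2+\R1$, and so commutes with $X$ in $B$. This gives
\eqref{tpa}. Since $X\cdot Y=0$ means $XY\in\m$, the second claim follows from
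Lemma~\ref{noscalar} and Proposition~\ref{products}.

Openness follows from compactness of the unit sphere in $\m/\R1$. On $\ker\iota/\R1$, the form
$\iota(m^2)$ is non-degenerate and vanishes on $E$, so it has signature $(8,8)$. Any definite
subspace of dimension eight gives an admissible $\m$.
\end{proof}

\begin{exa}
For $u=1$ and $\m=\R1\oplus(1+i\sqrt3)E$, the algebra $A(B,E,\m)$ is Okubo's algebra of
pseudo-octonions \cite{Ok}. The choice $u=\diag(1,1,-1)$ also gives a standard pair, although
the corresponding split form of Okubo's algebra has zero divisors. The difference is that $E$
is no longer the space of elements of trace zero.
\end{exa}

\section{Third-power associative division algebras} \label{sec:tpa}

Linearising \eqref{tpa} gives
\begin{equation}\label{lin}
[x^2,y]=2[x,x\circ y].
\end{equation}
We call a subspace $U$ \emph{closed} if $x^2\in U$ for all $x\in U$, or equivalently, if
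$U\circ U\subset U$. A closed subspace whose elements commute with each other is a commutative
subalgebra. The following observation is standard; compare \cite{DV}.

\begin{lma}\label{maxrank}
If $F$ has maximal rank in a vector space $\Phi$ of linear maps, then
$G(\ker F)\subset\operatorname{im}F$ for all $G\in\Phi$.
\end{lma}

\begin{proof}
Otherwise $F+tG$ has larger rank than $F$ for small $t\ne0$.
\end{proof}

Let $A$ be a division algebra of dimension $n\ge2$, and give it an inner product with unit
sphere $\mathbb S$. Every continuous map $\mathbb S\to A\setminus\{0\}$ has a degree. We write
$\deg A$ for the degree of $x\mapsto x^2$, and use the same notation for closed subspaces.
The signs $\e_L$ and $\e_R$ of $\det\lt_a$ and $\det\rt_a$ do not depend on $a\ne0$; they form
the double sign of \cite{DD}.

\begin{lma}\label{signs}
We have $\deg A=\e_L+\e_R$. If $n\in\{4,8\}$ and $\deg A\ne0$, then $\dim[A,A]\ge n-1$.
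\end{lma}

\begin{proof}
For a map $\mathbb S\times\mathbb S\to A\setminus\{0\}$, the degree on the diagonal is the sum
of the degrees on the two factors. This gives the formula for $\deg A$.

For $G:\mathbb S\to\mathrm{GL}(A)$, let $d(G)$ be the degree of $\varphi\mapsto G(\varphi)a$,
which does not depend on $a\ne0$. By the same principle, $d(GG')=d(G)+d(G')$ for maps into
$\mathrm{SO}(A)$. Define $\Gamma:\mathbb S\to\mathrm{GL}(A)$ by
$\langle x,\Gamma_\varphi y\rangle=\langle\varphi,xy\rangle$, and let $\e_\Gamma$ be the sign of
$\det\Gamma_\varphi$. As $\Gamma_\varphi y=\rt_y^t\varphi$ and
$\Gamma_\varphi^tx=\lt_x^t\varphi$, we have $d(\Gamma)=\e_R$ and $d(\Gamma^t)=\e_L$. Polar
decomposition deforms $\Gamma$ to $OG$ and $\Gamma^t$ to $G\inv O\inv$, where $G$ takes values
in $\mathrm{SO}(A)$ and $O$ is a constant orthogonal map of determinant $\e_\Gamma$. Hence
$\e_R=\e_\Gamma d(G)$ and $\e_L=-d(G)$, so that
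\[
\e_L\e_R\e_\Gamma=-1 .
\]

If $\deg A\ne0$, then $\e_L=\e_R$ and $\e_\Gamma=-1$. Suppose that $[A,A]^\perp$ contains a
plane. Then $\Gamma$ is symmetric and invertible along a path from some $\varphi$ to
$-\varphi$. So $\Gamma_\varphi$ has signature $(n/2,n/2)$, and $\e_\Gamma=(-1)^{n/2}=1$, a
contradiction.
\end{proof}

\begin{lma}\label{radical}
Let $U\subset A$ be a non-zero closed subspace of even dimension. Let $\omega$ be an
alternating form on $U$ with $\omega(x,x^2)=0$ for all $x\in U$. Then $R=\rad\omega$ is closed
and non-zero, and $\deg U=\deg R$.
\end{lma}

\begin{proof}
As in \eqref{lin}, $\omega(r^2,y)=2\omega(r,r\circ y)$, so $R$ is closed. Write $U=R\oplus W$,
and choose a complex structure $j$ on $W$ with $\omega(w,jw)>0$ for $w\ne0$. For $x=r+w$ and
$t\in[0,1]$, put
\[
F_t(x)=(1-t)x^2+t(r^2+jw).
\]
Then $\omega(x,F_t(x))=t\,\omega(w,jw)$. So $F_t(x)=0$ implies $t=0$ or $w=0$. In either case
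$F_t(x)=x^2$, and hence $x=0$. Thus the squaring map is homotopic to $F_1$. If $R=0$, then
$F_1=j$ has degree one, whereas an even map has even degree. So $R\ne0$, and
$\deg U=\deg R\cdot\det j=\deg R$.
\end{proof}

\begin{thm}\label{degree}
Let $A$ be a third-power associative division algebra of dimension $n\ge2$. Then every element
of $A$ lies in a two-dimensional commutative subalgebra. For $x$ in a dense open set, $x$ and
$x^2$ form a basis of $\ker\ad_x$.
\end{thm}

\begin{proof}
Among the forms $\varphi([x,y])$, $\varphi\in A^*$, choose one of maximal rank, and let $R$ be
its radical. By Lemma~\ref{radical}, $R$ is closed and non-zero, and by Lemma~\ref{maxrank},
$[R,R]=0$. So $R$ is a commutative division algebra of even dimension, whence $\dim R=2$. This
settles the case $n=2$, except for the independence of $x$ and $x^2$. That holds on a dense
open set in any dimension $n\ge2$. Otherwise $x^2$ would be a multiple of $x$ of constant sign
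on the sphere, which is incompatible with $(-x)^2=x^2$.

Let $n\ge4$. In $R$ we have $\e_L=\e_R$, so $\deg A=\deg R=\pm2$. Lemma~\ref{signs} now gives
\begin{equation}\label{big}
\dim[A,A]\ge n-1 .
\end{equation}

Call a non-zero closed subspace $U$ \emph{thick} if $\dim(U\cap\ker\ad_x)\ge3$ for all
$x\in U$. We claim that $A$ is not thick.

Given a thick $U$, choose $x\in U$ for which $I=[x,U]$ has maximal dimension, and put
\[
U'=\{y\in U\mid[y,U]\subset I\}.
\]
This space contains $x$, and it is closed by \eqref{lin}. If $y\in U'$ is near $x$, then
$[y,U]=I$, and Lemma~\ref{maxrank} shows that $U\cap\ker\ad_y\subset U'$. So
$\dim(U'\cap\ker\ad_y)\ge3$ on an open subset of $U'$. As this condition is algebraic, $U'$ is
thick.

Suppose that $A$ is thick. Then $\dim[A',A]\le n-3$. If $A'$ had codimension at most two, then
$[A,A]$ would be spanned by $[A',A]$ and one more commutator, against \eqref{big}. So
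$\dim A'\le n-3$. Iterating, we reach a thick subspace $U=U'$ of dimension $d$, where
$3\le d\le n-3\le5$. It satisfies $\dim[U,U]\le d-3$. The product maps $U\times U$ without zero
divisors to $U+[U,U]$, which has dimension at most $2d-3$. By Hopf's second theorem, $d=4$.

By Hopf's first theorem, $[U,U]\ne0$. So on $U$ we have $[x,y]=\omega(x,y)c$, with $c\ne0$ and
$\omega\ne0$. By Lemma~\ref{radical}, the radical $R_0$ of $\omega$ is closed and of dimension
two. For $x\in U\setminus R_0$, the $\omega$-orthogonal space of $x$ is $R_0+\R x$, and it
contains $x^2$. Each space $R_0+\R x$ is therefore a commutative subalgebra of dimension
three. This is impossible, and the claim follows.

Thus $\ker\ad_x=\spann\{x,x^2\}$ is a plane for all $x$ in a dense open set. If $y$ lies in
this plane and is near $x$, then $\ker\ad_y$ is the same plane, which consequently contains
$y^2$. So the plane is a commutative subalgebra. The statement for arbitrary $x$ follows by
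compactness of the Grassmannian.
\end{proof}

Given Theorem~\ref{degree}, the next result is essentially contained in \cite{DR}.

\begin{prop}\label{planar}
A third-power associative division algebra with a non-zero central element is a planar isotope
of a quadratic division algebra. If it is unital, then it is quadratic.
\end{prop}

\begin{proof}
There is a central idempotent $e\ne0$ such that $x^2\in\spann\{e,x\}$ for all $x$. In dimension
at most two, the algebra is commutative, and any non-zero idempotent will do; one exists by
\cite{Se}. In higher dimension, Theorem~\ref{degree} shows that the central elements form a
line $\R e$, and that $e\wedge x\wedge x^2=0$ for all $x$. By \eqref{lin}, $e^2$ is central, so
we may scale $e$ to be idempotent.

Let $P=\lt_e=\rt_e$. Then $2P(x)=(x+e)^2-x^2-e\in\spann\{e,x\}$. Hence $Q=A_{P\inv,P\inv}$ is
quadratic with identity element $e$, and $A=Q_{P,P}$ is a planar isotope. If $A$ is unital, we
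may take $e=1$.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
An algebra is a third-power associative division algebra if and only if it is isomorphic to
one of the following:
\begin{enumerate}
\item a planar isotope of a quadratic division algebra;
\item an algebra $A(B,E,\m)$, where $(B,E)$ is a standard pair and $\m$ is admissible.
\end{enumerate}
No algebra is of both types.
\end{thm}

The proof is given in Section~\ref{sec:proof}, which also deals with isomorphisms between the
algebras in (2). In dimension four only type (1) occurs. So the irredundant list in \cite{DR}
in fact classifies all third-power associative division algebras of that dimension.

\section{Inversion and closure conditions} \label{sec:appl}

A unital division algebra is alternative if each $\lt_a\inv$ is a left multiplication
\cite{DP}. The mere existence of two-sided inverses turns out to characterise the quadratic
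algebras.

\begin{cor}\label{unital}
For a unital division algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is quadratic;
\item $A$ is third-power associative;
\item every non-zero element of $A$ has a two-sided inverse;
\item $(x^px^q)x^r=x^p(x^qx^r)$ holds in $A$ for some $p,q,r\in\{1,2\}$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then every element lies in a subalgebra isomorphic to $\R$ or $\C$, and the other
statements follow. Proposition~\ref{planar} shows that (2) implies (1). For small $t$, the right
and left inverses of $1+tx$ are
\[
1-tx+t^2x^2-t^3xx^2+O(t^4)\quad\text{and}\quad1-tx+t^2x^2-t^3x^2x+O(t^4),
\]
so (3) implies (2). Finally, as noted in \cite{DRT}, (4) implies (2): substitute $1+tx$ for $x$
and compare the coefficients of $t^3$.
\end{proof}

Belousov's approach to quasigroups centres on identities that are invariant under isotopy, in
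other words, on closure conditions in the associated $3$-web. The weakest of the classical
closure conditions is the \emph{hexagonal} one, which requires \eqref{tpa} to hold in all
isotopic loops. For division algebras it is already equivalent to the Moufang condition.

\begin{cor}\label{hexagon}
If every unital isotope of a division algebra $A$ is third-power associative, then $A$ is
isotopic to $\R$, $\C$, $\H$ or $\O$.
\end{cor}

\begin{proof}
Passing to an isotope, we may assume that $A$ is unital. For $b\ne0$, the product
$\rt_b\inv(x)\,y$ has identity element $b$, so it is quadratic by Corollary~\ref{unital}.
Squaring $cb$ in this product gives $c(cb)\in\spann\{b,cb\}$ for all $b,c\in A$. Hence the
minimal polynomial of $\lt_c$ has degree at most two, and $\lt_c^2$ is a left multiplication.
Evaluation at $1$ gives $\lt_c^2=\lt_{c^2}$. Symmetrically, $\rt_c^2=\rt_{c^2}$. So $A$ is
alternative, and Zorn's theorem \cite{Zo} applies.
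\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec:proof}

In a planar isotope, each $\spann\{1,x\}$ is a commutative subalgebra, so \eqref{tpa} holds.
The algebras of type (2) are covered by Theorem~\ref{criterion}. If one of them were also of
type (1), there would be a non-scalar $Z\in J$ with $X^2\in\spann\{1,X,Z\}$ for all $X\in J$.
For generic $X$, the elements $1,X,X^2$ are independent, so $Z$ would commute with $X$. Then $Z$
would commute with all of $J$, which is impossible.

By Proposition~\ref{planar}, it remains to show that the algebras without non-zero central
elements are of type (2).

\medskip
\emph{From now on, $A$ is a third-power associative division algebra of dimension
$n\in\{4,8\}$ in which $0$ is the only central element.}

\subsection{A Jordan algebra}
The passage from commutative algebras of rank three to Jordan algebras of degree three is
known from \cite{MO,Wa,EO}. We prove the form of it that is needed here.

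\begin{lma}\label{mutation}
There is a unique linear form $\alpha$ on $A$ such that the product
$x*y=x\circ y-\frac13(\alpha(x)y+\alpha(y)x)$ satisfies $x*(x*x)=\beta(x)x$ for a quadratic
form $\beta$.
\end{lma}

\begin{proof}
We use exactness of the Koszul complex. If $F$ is a polynomial map from $A$ to $\Lambda^kA$,
with $1\le k<n$, and $x\wedge F(x)=0$, then $F(x)=x\wedge G(x)$ for a polynomial map $G$.

Let $h$ be the greatest common divisor of the components of $x\wedge x^2$. Applying exactness
twice gives $x^2=h(x)G(x)+\lambda(x)x$, where $\lambda$ is linear and $G\ne0$ is homogeneous
of degree $2-\deg h$. If $h$ is linear, then $x^2=0$ on $\ker h\cap\ker\lambda\ne0$. If $h$ is
quadratic, then $G$ is a constant, and it is central by \eqref{tpa}. So $h$ is constant.

By Theorem~\ref{degree}, $x\wedge(x\circ x^2)=\alpha(x)\,x\wedge x^2$ for a rational function
$\alpha$. As $h$ is constant, $\alpha$ is a polynomial, hence a linear form. For any linear form
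$\alpha'$, the product defined by $\alpha'$ satisfies
$x*(x*x)\equiv x\circ x^2-\alpha'(x)x^2$ modulo $\R x$. The lemma follows.
\end{proof}

Let $J=\R1\oplus A$, with identity element $1$ and
\[
x\bullet y=2\beta(x,y)1+x*y\qquad(x,y\in A).
\]
Put $T(s1+x)=3s$. In the rest of the proof, powers of elements of $J$ refer to $\bullet$.

\begin{lma}\label{jordan}
The algebra $J$ is a Jordan algebra, and the form $T(X\bullet Y)$ is associative.
\end{lma}

\begin{proof}
Full linearisation of the identity in Lemma~\ref{mutation} gives
\begin{equation}\label{full}
x*(y*z)+y*(z*x)+z*(x*y)=\beta(y,z)x+\beta(z,x)y+\beta(x,y)z .
\end{equation}
Fix $x$ and let $x'=x*x$. Denote by $\Lambda$ and $\Lambda'$ the operators of
$*$-multiplication by $x$ and $x'$, and put $\varphi=\beta(x,\cdot)$ and
$\psi=\beta(x',\cdot)$. We write $v\otimes\varphi$ for the map $y\mapsto\varphi(y)v$. With
$z=x$ and $z=x'$ respectively, \eqref{full} reads
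\begin{align}
2\Lambda^2+\Lambda'&=\beta(x)+2x\otimes\varphi,\label{op}\\
\Lambda\Lambda'+\Lambda'\Lambda+\beta(x)\Lambda&=\beta(x,x')+x\otimes\psi+x'\otimes\varphi.\notag
\end{align}
Eliminating $\Lambda'$, we find
\[
4\Lambda^3-3\beta(x)\Lambda+\beta(x,x')=x'\otimes\varphi+x\otimes(2\varphi\Lambda-\psi).
\]
So the right hand side commutes with $\Lambda$. For generic $x$, the vectors $x,x'$ are
independent, and comparing the coefficients of $x'$ gives $\varphi\Lambda=\psi$. Thus
$\beta(x,x*y)=\beta(x*x,y)$ identically. By linearisation, $\beta(x*y,z)$ is totally symmetric,
which is the second claim.

Now \eqref{op} gives $[\Lambda,\Lambda']=2(x'\otimes\varphi-x\otimes\psi)$. Also,
$\varphi\Lambda'=\psi\Lambda$ by the symmetry just proved. Hence, for $y\in A$,
\[
x\bullet(x'\bullet y)-x'\bullet(x\bullet y)
=[\Lambda,\Lambda']y+2\psi(y)x-2\varphi(y)x'+2(\varphi\Lambda'-\psi\Lambda)(y)1=0 .
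\]
This is the Jordan identity.
\end{proof}

For $x\in A$ we have $x\bullet(x\bullet x)=3\beta(x)x+2\beta(x,x*x)1$. So every $X\in J$
satisfies a cubic equation
\begin{equation}\label{cubic}
X^3-T(X)X^2+S(X)X-N(X)1=0,\qquad 2S(X)=T(X)^2-T(X^2).
\end{equation}
We refer to the complex roots $\lambda_1,\lambda_2,\lambda_3$ of this cubic as the roots of $X$.
They satisfy $T(X^k)=\sum\lambda_i^k$ for all $k$, and so nilpotent elements have trace zero.
It follows that the radical $\N=\rad\beta$ of the form $T(X\bullet Y)$ is the largest nil ideal
of $J$.

Identify $A$ with the hyperplane $E=\{x+\frac13\alpha(x)1\mid x\in A\}$ of $J$, and write
$E=\ker\ell$ with $\ell(1)=1$. Then $X\circ Y$ is the projection of $X\bullet Y$ to $E$ along
$\R1$. We record two consequences.
\begin{enumerate}
\item[(S)] No non-zero $X\in E$ has $X\bullet X=0$. So a subspace of $J$ with zero square has
  dimension at most one.
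\item[(F)] There is no $Z\in J$ such that $X^2\in\spann\{1,X,Z\}$ for all $X\in J$.
\end{enumerate}
For (F), note that the image of $Z$ in $A$ would be non-zero and would lie in
$\spann\{x,x^2\}$ for generic $x$. It would therefore be central.

We shall use the following facts, for which see \cite[Chapters III and V]{Ja}. A nil Jordan
algebra is nilpotent, and a Jordan algebra without non-zero nil ideals is a direct sum of
simple ones. The simple complex Jordan algebras of degree at most three are $\C$, the algebras
of quadratic forms, and four algebras of degree three, with dimensions $6,9,15,27$. The real
forms of the nine-dimensional one are $M_3(\R)^+$ and the algebras of self-adjoint elements for
the unitary involutions of $M_3(\C)$. Finally, the Peirce spaces of an idempotent satisfy
$J_{1/2}\bullet J_{1/2}\subset J_1+J_0$, and
\begin{equation}\label{peirce}
v^2\bullet w=2v\bullet(v\bullet w),\qquad v\bullet w^2=2\bigl((v\bullet w)\bullet w\bigr)_0
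\qquad(v\in J_0,\ w\in J_{1/2}),
\end{equation}
where the subscript denotes the component in $J_0$.

\begin{prop}\label{three}
We have $n=8$, and $J$ is isomorphic to the algebra of self-adjoint elements either of
$M_3(\C)$, for a unitary involution, or of $\D$.
\end{prop}

\begin{proof}
Suppose first that $\N=0$. Then $J\otimes\C$ is semisimple of degree three and dimension $5$ or
$9$. If it is not simple, it is the sum of $\C$ and the algebra of a quadratic form. The
identity element $Z$ of the first summand is then real, and violates (F). So $J\otimes\C$ is
simple of dimension nine. The form $M_3(\R)^+$ violates (S), and the assertion follows.

Now let $\N\ne0$. As $\N$ is nilpotent, its annihilator in $\N$ is non-zero, and by (S) it is a
line $\R z_0$. Taking $y\in\N$ and $z=z_0$ in \eqref{full}, we see that $\R z_0$ is an ideal.
Write $x*z_0=\chi(x)z_0$. Then \eqref{op} gives $2\chi(x)^2+\chi(x*x)=\beta(x)$, which says that
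$\mu(s1+x)=s-2\chi(x)$ is a unital homomorphism $J\to\R$. In particular, $\mu(X)$ is a root
of~$X$.

If $\mu(X)$ is a multiple root for every $X$, the third root is $\mu'(X)$, where $\mu'=T-2\mu$.
From $T(X^2)=2\mu(X)^2+\mu'(X)^2$ we see that $\mu'$ is also a homomorphism. If $\mu'\ne\mu$, we
replace $\mu$ by $\mu'$. Thus either $J=\R1\oplus\N$, or $\mu(X)$ is a simple root of $X$ for
some $X$.

Assume $J=\R1\oplus\N$, so that $\beta=0$. Put $\N_1=\N$ and $\N_{k+1}=\N*\N_k$, and let $\N_m$
be the last non-zero term. By \eqref{op}, $\N_2*\N_k\subset\N_{k+2}$. If $m\ge3$, then
$\N_{m-1}$ has zero square and dimension at least two, against (S). So $\N_3=0$, and
$\dim\N_2\le1$ by (S). This violates (F).

Hence some $X$ has $\mu(X)$ as a simple root, and $\R[X]$ contains an idempotent $e$ with
$\mu(e)=T(e)=1$. Put $f=1-e$, and let $J=J_1\oplus M\oplus J_0$ be the Peirce decomposition
for $e$. Differentiating \eqref{cubic} at $e$ in a direction belonging to $J_1$ shows that
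$J_1=\R e$. Differentiating it at $v\in J_0$ in the direction $e$ gives $v^2-T(v)v+S(v)f=0$. So
\[
J_0=\R f\oplus V,\qquad v^2=Q(v)f\quad(v\in V),
\]
where $V=J_0\cap\ker T$ and $Q(v)=\frac12T(v^2)$. By (S), $\rad Q=\R z$ for some $z$, possibly
zero. By (F), $M\ne0$. For $v\in V$, the operator $\rho(v)=2v\bullet(\cdot)$ on $M$ has square
$Q(v)$, by \eqref{peirce}.

The homomorphism $\mu$ vanishes on $M\oplus J_0$, so $w^2\in J_0$ for all $w\in M$. Hence
$T(w^2)=2T(e\bullet w^2)=0$. Distinct Peirce spaces are orthogonal, so $M\subset\N$. Therefore
$w^2\in\N\cap J_0\subset\rad Q$.

Suppose that $M$ has zero square. Then $\dim M=1$ and $\dim V=n-2\ge2$. So $\rho(v)=0$ for some
$v\ne0$, and $M+\R v$ violates (S). Thus $z\ne0$, and $w^2=\nu(w)z$ for a non-zero quadratic
form $\nu$ on $M$. From $0=w^3=\nu(w)\,z\bullet w$ we get $z\bullet M=0$. Now (S) shows that
$\nu$ is anisotropic, and we choose the sign of $z$ so that $\nu$ is positive definite.

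Since $V\bullet z=0$, the second identity in \eqref{peirce} says that each $\rho(v)$ is
skew-adjoint for $\nu$. So $Q$ is negative definite on $V/\R z$. Let $k=\dim V-1$, so that
$k+\dim M=n-2$. If $k=0$, then $X^2\in\spann\{1,X,z\}$ for all $X$, against (F). If $k=1$, then
$M$ has odd dimension and carries a complex structure, which is absurd. If $k\ge2$, then $M$
carries two anticommuting complex structures, so its dimension is divisible by four. This
forces $n=8$, $k=2$ and $\dim M=4$.

Choose any complement of $\R z$ in $V$, with a basis that is orthonormal for $-Q$. We may
identify $(M,\nu)$ with $\H$ in such a way that the two basis vectors act, through $\rho$, as
left multiplication by $\bi$ and $\bj$. The multiplication table of $J$ is then \eqref{table}.
\end{proof}

\subsection{The hyperplane and the commutator}
Let $B$ be $M_3(\C)$ or $\D$, as given by Proposition~\ref{three}.

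\begin{lma}\label{pair}
The identification of $J$ with the self-adjoint elements of $B$ can be chosen so that $(B,E)$ is
a standard pair.
\end{lma}

\begin{proof}
In the case of $\D$, the idempotents of trace one are the elements $e_w=e+w+|w|^2z$, $w\in\H$.
Each of them annihilates $z$ and $1-e_w$. So in both cases, the Peirce $0$-space of an
idempotent of trace one has dimension at least two.

We first prove \eqref{notinE}. Suppose $X\in E$ is non-zero and $X^\#\in E$. In $A$, the elements
$X$ and $X^\#$ commute and satisfy $X\circ X^\#=0$. Hence $X^\#=0$. Taking traces gives
$S(X)=0$, so $X^2=T(X)X$. By (S), $T(X)\ne0$, and we may scale $X$ to be an idempotent of trace
one. Then $X\bullet Y=0$ for some non-zero $Y\in E$. By \eqref{lin}, $X$ and $Y$ commute in $A$.
So their product in $A$ is zero, a contradiction.

Let $B=M_3(\C)$. Then $m^\dagger=um^*u\inv$ and $\ell(X)=\tr(Xuh)$ for Hermitian matrices $u$
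and $h$. The elements $vv^*u\inv$, for $v\in\C^3\setminus\{0\}$, have adjugate zero, so they do
not lie in $E$. Hence $h$ is definite. A change of basis replaces $u$ by $cuc^*$ and $h$ by
$(c^*)\inv hc\inv$. So we may assume that $h=\pm1$ and that $u$ is diagonal. Now apply
Lemma~\ref{aniso}.

Let $B=\D$. By (S), $\ell(z)\ne0$, so $w\mapsto\ell(e_w)$ has a critical point. The proof of
Proposition~\ref{three} applies to any of the idempotents $e_w$, so we may assume that the
critical point is $e$ itself. The Peirce space $M$ has dimension four and contains the tangent
space at $e$ of this family of idempotents. Hence $\ell(M)=0$. Take $V\cap E$ as the complement
of $\R z$ in $V$. Then $\ell(X)=ps+(1-p)t+\kappa\tau$. By Lemma~\ref{aniso}, $p>\frac12$ and
$\kappa>0$. Rescaling $w$ by some $\lambda>0$ and $z$ by $\lambda^2$ preserves \eqref{table}, and
allows us to take $\kappa=1$.
\end{proof}

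\begin{lma}\label{cocycles}
Every alternating form $\omega$ on $J/\R1$ with $\omega(X,X^2)=0$ for all $X$ is given by
$\omega(X,Y)=\lambda(XY-YX)$ for a unique $\lambda\in K^*$.
\end{lma}

\begin{proof}
Since commutators span $K$, the forms $\lambda(XY-YX)$ make up an eight-dimensional space of
solutions. It suffices to prove that the space of all solutions has dimension at most eight.

For $B=M_3(\C)$, write $\omega(X,Y)=T(DX\bullet Y)$. The map $D$ is skew-adjoint and satisfies
$T(DX\bullet X^2)=0$. By linearisation, $D$ is a derivation of $J$. The derivations form a real
form of $\mathfrak{sl}_3(\C)$, which has dimension eight.

For $B=\D$, represent the elements of $J/\R1$ as $X=c+\tau z+w$, with $c=se+a$. Regard $c$ also as
the quaternion $s+a$. By \eqref{table}, $X^2\equiv|c|^2e+|w|^2z+cw$. Separating
$\omega(X,X^2)=0$ according to the degrees in $c$, $\tau$ and $w$, we obtain
\begin{gather*}
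\omega(e,a)=\omega(e,z)=\omega(z,w)=0,\\
\omega(c,w)=\omega(e,\bar cw),\qquad \omega(w,aw)=|w|^2\omega(z,a).
\end{gather*}
Impose the following eight linear conditions: $\omega(e,M)=0$; $\omega$ vanishes on
$\spann\{\bi,\bj\}\subset V$; and $\omega(w_0,M)=0$, where $w_0\in M$ is the quaternion $1$. The
last displayed relation then gives $\omega(z,a)=0$, and so $\omega(w,aw)=0$ for all $w$. By
linearisation, $\omega(w,aw')+\omega(w',aw)=0$. Together with $\omega(w_0,M)=0$, this forces
$\omega$ to vanish on $M\times M$. Hence $\omega=0$.
\end{proof}

Apply Lemma~\ref{cocycles} to the components of the commutator of $A$. It shows that this
commutator equals $-g(XY-YX)$ for a linear map $g:K\to E$. So the product of $A$ is given by
\eqref{gform}, and $A=A(B,E,\m)$ with $\m=\R1\oplus\{g(b)+b\mid b\in K\}$. By
Theorem~\ref{criterion}, $\m$ is admissible. This completes the proof of Theorem~\ref{main}.
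\qed

\subsection{Isomorphisms}
The proof shows that $J$ and $E$ are determined by the algebra. This gives the following
supplement.

\begin{prop}\label{iso}
Let $\m$ and $\m'$ be admissible. The isomorphisms $A(B,E,\m)\to A(B',E',\m')$ are the
restrictions of those Jordan isomorphisms $J\to J'$ that map $E$ to $E'$ and preserve the
commutators of the two division algebras. In particular, the families with $u$ definite, with
$u$ indefinite, and with $B=\D$ are pairwise disjoint.

If $B=B'=M_3(\C)$, with involutions given by $u$ and $u'$, then the algebras are isomorphic if
and only if there is a unitary matrix $c$ such that $u'\in\R^\times cuc\inv$ and $\m'$ equals
$c\m c\inv$ or $c\bar\m c\inv$.
\end{prop}

\begin{proof}
Identify $A(B,E,\m)$, through $J/\R1$, with the elements of trace zero in $J$. By the cubic
equation, the trace-zero part of $\bullet$ has the property that characterises $*$ in
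Lemma~\ref{mutation}, with $\beta(X)=\frac16T(X^2)$. So our construction recovers the pair
$(J,E)$, and the first statement follows. The form $T(X\bullet Y)$ is definite, indefinite
non-degenerate, and degenerate in the three families, respectively.

In the matrix case, a Jordan isomorphism extends to a complex automorphism or
anti-automorphism of $M_3(\C)$. Composing the latter with $\dagger$, we see that it is the
restriction of a map $\Phi(m)=cmc\inv$ or $\Phi(m)=c\bar mc\inv$. Complex conjugation preserves
$J$ and $E$. So $\Phi(J)=J'$ means that $cuc^*$ is proportional to $u'$, and $\Phi(E)=E'$ then
means that $cuc\inv$ is proportional to $u'$. Hence $c$ may be taken unitary.

Finally, $\Phi|_E$ preserves the products if and only if $\Phi(XY-X\cdot Y)\in\m'$ for all
$X,Y\in E$. The elements $XY-X\cdot Y$ and $1$ span $\m$, because commutators span $K$. So the
condition is $\Phi(\m)=\m'$.
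\end{proof}

Up to scaling, $u$ depends on two parameters, and $\m$ ranges over an open subset of a
$64$-dimensional affine space. For generic $u$, the remaining identifications form a compact
group of dimension two, which acts faithfully. This accounts for the $64$ parameters in each of
the two matrix families.

\end{document}
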